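\documentclass[12pt,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bd}{{\boldsymbol\delta}}

\begin{document}

\title{N\'eel order and order-parameter stiffness of the $J_1$--$J_2$ antiferromagnet up to the point of maximal frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state of the square-lattice $J_1$--$J_2$ Heisenberg antiferromagnet has N\'eel order in the whole interval $0\le\eta=J_2/J_1\le\frac12$ when the spin is $S\ge100$. This includes the point $\eta=\frac12$, where the classical stiffness vanishes and linear spin-wave theory predicts a disordered state for every $S$. At this point and for large $S$, the ordered moment $m$ is reduced by an amount of exact order $\ln^2S$, and quantum fluctuations generate a stiffness $\rho$ at least of order $J_1S$. For every spin, including $S=\frac12$, we also prove $\rho/J_1\ge(1-2\eta)m^2+\eta^2m^3/[130S(S+1)]$ in the same interval. The method extends Gaussian domination from the operators that couple neighboring columns of the lattice to their commutators.
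\end{abstract}

\maketitle

\section{Introduction}

Whether frustration and zero-point motion can destroy magnetic order in two dimensions is an old question, and the square-lattice $J_1$--$J_2$ model is its standard testing ground. The classical N\'eel state is stable for $\eta=J_2/J_1<\frac12$. Its stiffness $J_1S^2(1-2\eta)$ vanishes at $\eta=\frac12$, where the spin waves have whole lines of zero modes. Chandra and Dou\c cot \cite{CD} observed that the harmonic correction to the moment diverges there, and proposed a spin liquid around this point for arbitrarily large $S$ (see also \cite{Ferrer}). Self-consistent theories predict instead that fluctuations stiffen the N\'eel state and carry it through the classical boundary \cite{self}.

Manuel, Trumper and Ceccatto \cite{MTC} approached the question through the order-parameter stiffness. Using Schwinger bosons with Gaussian corrections, they found that for $S=\frac12$ it remains positive up to $\eta\simeq0.53$. Such calculations have no error control, and later simulations of the $S=\frac12$ model still disagree on the phases near $\eta=\frac12$ \cite{num}.

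Regarding exact results, the main tool is the infrared bound \cite{FSS,DLS,FILS}, which gives N\'eel order at $\eta=0$ for $S\ge1$ \cite{NP,KLS}. The case $S=\frac12$, $\eta=0$ was recently settled by Chadha {\it et al.} \cite{boot}. Kishi and Kubo \cite{KK} applied the method to the frustrated model. For $\eta<\frac12$ it gives order above a threshold in $S$, but this threshold diverges as $\eta\to\frac12$ because the bound has the same zero modes as the spin waves. Zhang and Paul \cite{ZP} showed that N\'eel order is the only possible magnetic order for $\eta\le\frac12$, leaving open whether it occurs. Existing proofs of order by disorder at large spin \cite{BCS} concern positive temperatures and discrete symmetries. To our knowledge, neither order nor a positive stiffness has been established at $\eta=\frac12$ for any $S$.

In this work we prove both for large spin, and we bound the stiffness from below in terms of the ordered moment for every spin. The idea is the following. At $\eta=\frac12$, neighboring columns interact only through the pair spins $\vec S_{x,y}+\vec S_{x,y+1}$. These vanish on a N\'eel-ordered column, so the usual bound does not see its orientation. However, two overlapping pair spins do not commute, and their commutator is the spin on the shared site. We show that Gaussian domination passes to a time-smeared version of this commutator.

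\section{Order-parameter stiffness and the transfer-operator approach}

We set $J_1=1$ and $\sigma^2=S(S+1)$, and we assume $0\le\eta\le\frac12$ throughout. On a periodic lattice of $N=L^2$ sites $\br=(x,y)$, with $L\ge4$ even, consider
\begin{equation}\label{H}
H=\sum_{\br,\bd}J_\bd\,\vec S_\br\cdot\vec S_{\br+\bd}-B\sum_\br\epsilon_\br S^1_\br ,\qquad \epsilon_\br=(-1)^{x+y},\quad B\ge0 .
\end{equation}
Here $J_\bd=1$ for $\bd=(1,0),(0,1)$ and $J_\bd=\eta$ for $\bd=(1,\pm1)$. Ground-state averages are limits $\beta\to\infty$ of Gibbs averages at fixed $L$, so they share the symmetries of $H$. In particular $\av{\vec S_\br}=(\epsilon_\br m_L(B),0,0)$. With $\vec M=N^{-1}\sum_\br\epsilon_\br\vec S_\br$, the long-range order and the spontaneous moment are
\begin{equation}
m_0^2=\liminf_{L\to\infty}\av{\vec M\cdot\vec M}_{B=0},\qquad
m=\lim_{B\downarrow0}\liminf_{L\to\infty}m_L(B).
\end{equation}
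They satisfy $m\ge m_0$, by an argument of Koma and Tasaki \cite{KT} which we recall. Since $[M^a,M^b]=O(1/N)$, along subsequences $\vec M$ has at $B=0$ a rotationally invariant limiting distribution. The support of $M^1$ therefore reaches $m_0$. Acting on the ground state with a fixed polynomial in $M^1$, one obtains a trial state with $\av{M^1}\ge m_0-\varepsilon$ and excess energy $O(1)$. The variational principle then gives $m_L(B)\ge m_0-\varepsilon-O(1/BN)$.

To define the stiffness we twist each bond by an angle $\theta\delta_x$ around spin axis 3, as in Eq.~(2) of \cite{MTC}, leaving the field term unchanged. If $Z(\theta)$ is the resulting partition function, then
\begin{equation}\label{rho}
\rho_L(B)=-\lim_{\beta\to\infty}\frac1{\beta N}\left.\frac{\partial^2\ln Z}{\partial\theta^2}\right|_{\theta=0},\qquad
\rho=\liminf_{B\downarrow0}\liminf_{L\to\infty}\rho_L(B).
\end{equation}
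For a nondegenerate ground state, $\rho_L$ is the curvature of the energy per spin. The field holds the order parameter perpendicular to the twist axis, so $\rho$ is the parallel stiffness of \cite{MTC}, where the same role is played by boundary conditions.

We now organize $H$ by columns. With $\vec X_{x,y}=\vec S_{x,y}+\vec S_{x,y+1}$,
\begin{equation}
H=\sum_xh_x+\sum_{x,\alpha}V_\alpha(x)V_\alpha(x+1),
\end{equation}
where $h_x$ contains the vertical bonds and the field in column $x$. The {\it channels} $\alpha$ are of two kinds,
\begin{equation}
V_{(y,a)}(x)=\sqrt\eta\,X^a_{x,y},\qquad V_{(y,a)'}(x)=\sqrt{1-2\eta}\,S^a_{x,y}\qquad(a=1,2,3).
\end{equation}
This is the decomposition behind the reflection positivity of the model \cite{ZP}.

Call a pair $(\alpha,s)$ with $s\in[0,\beta]$ a letter, and a finite set $w$ of letters a word. With the measure $dw=\sum_n\frac1{n!}\sum_{\alpha_1,\dots,\alpha_n}ds_1\cdots ds_n$, the space $L^2(dw)$ is a boson Fock space. Its annihilators are $(b_\alpha(s)\psi)(w)=\psi(w\cup\{(\alpha,s)\})$. Expanding $e^{-\beta H}$ in the coupling between columns assigns a word to each cut $(x,x+1)$, and each letter contributes $[iV_\alpha(x)][iV_\alpha(x+1)]$. Hence $Z=\Tr(t_1\cdots t_L)$, where
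\begin{equation}
t_x(w,w')=\Tr\Big[e^{-\beta h_x}\,{\rm T}\!\!\prod_{(\alpha,s)\in w\cup w'}\!\! i\,e^{sh_x}V_\alpha e^{-sh_x}\Big]
\end{equation}
is a trace over one column and T denotes time ordering. This kernel grows at most exponentially with the length of the words. It is therefore Hilbert--Schmidt, even after multiplication on either side by any power of the boson number.

The kernel $t_x$ is symmetric. Time reversal is antiunitary, fixes $iV_\alpha$, and maps $h_x$ to $h_{x+1}$, so $t_{x+1}=\overline{t_x}=t_x^\dagger$. H\"older's inequality for traces then gives, for arbitrary unitaries $U_x$,
\begin{equation}\label{holder}
|\Tr(t_1U_1\cdots t_LU_L)|\le\Tr(t_1t_1^\dagger)^{L/2}=Z .
\end{equation}
This is the transfer-matrix route to Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}. The new step will be to use unitaries that create and destroy {\it pairs} of letters.

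A normal-ordered polynomial $A$ in $b,b^\dagger$, placed between $t_x$ and $t_{x+1}$, adds letters to these two kernels. It multiplies $Z$ by the Gibbs average $\av{\Phi_x(A)}$, where $\Phi_x$ is the substitution
\begin{equation}\label{rule}
b_\alpha(s)\to iV_\alpha(x+1;s),\qquad b^\dagger_\alpha(s)\to iV_\alpha(x;s),
\end{equation}
and $O(s)=e^{sH}Oe^{-sH}$. Products of $\Phi$'s are always understood as time ordered, and insertions at several cuts multiply. A general polynomial is first brought to normal order with the commutation relations.

Let $A=(A_x)$ and $A'=(A'_x)$ be families of anti-Hermitian, normal-ordered polynomials of degree at most two. Define $\Phi(A)=\sum_x\Phi_x(A_x)$ and the real bilinear form
\begin{equation}\label{Q}
\cQ(A,A')=-\re\Big\langle\Phi(A)\Phi(A')+\sum_x\Phi_x\big(\tfrac12\{A_x,A'_x\}-{:}A_xA'_x{:}\big)\Big\rangle .
\end{equation}
{\it The form $\cQ$ is positive semidefinite.} To see this, restrict $A_x$ to words of length at most $n$, where it is bounded, and take $U_x=e^{\lambda A_x}$ in (\ref{holder}). The real part of the trace is maximal at $\lambda=0$, so its second derivative there is nonpositive. By the Hilbert--Schmidt property, this derivative converges to $-Z\cQ(A,A)$ as $n\to\infty$. In particular, if $A_x=P_x-P_x^\dagger$ and $P_x$ contains only annihilators, then
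\begin{equation}\label{dom}
\re\av{\Phi(A)^2}\le\sum_x\re\av{\Phi_x([P_x,P_x^\dagger])} .
\end{equation}

Linear $P_x$ reproduce the usual infrared bound. To state it, let $G=H-E_{\rm GS}$. For Hermitian operators $O_\br$, let $O^{\rm c}$ and $O^{\rm s}$ be $N^{-1/2}\sum_\br O_\br$ weighted with $\cos\bk\cdot\br$ and $\sin\bk\cdot\br$, respectively. Define the ground-state moments
\begin{equation}
\mu_n^O(\bk)=\av{O^{\rm c}G^nO^{\rm c}}+\av{O^{\rm s}G^nO^{\rm s}},
\end{equation}
with $\mu_{-1}^O=\infty$ if there is spectral weight at $G=0$. One has $\mu_0^2\le\mu_1\mu_{-1}$ and $\sum_\bk\mu_0^O=\sum_\br\av{O_\br^2}$. We write $s_x=|\cos(k_x/2)|$ and $s_y=|\cos(k_y/2)|$.

Take $P_x=-i\sum_y\int ds\,[g_{x,y}b_{(y,a)}(s)+g'_{x,y}b_{(y,a)'}(s)]$ with $g,g'$ real. Then $\Phi(A)=\int ds\sum_\br f_\br S^a_\br(s)$, where
\[
f=\sqrt\eta\,(1+T_x)(1+T_y)g+\sqrt{1-2\eta}\,(1+T_x)g'
\]
and $T_x,T_y$ are unit shifts. The right side of (\ref{dom}) is $\beta(\|g\|^2+\|g'\|^2)$. Minimizing it for a plane wave $f$ and letting $\beta\to\infty$, we get
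\begin{equation}\label{IR}
2\mu_{-1}^{S^a}(\bk)\le\big[16\eta\,s_x^2s_y^2+4(1-2\eta)s_x^2\big]^{-1}.
\end{equation}
We will also need the first moment, which is a double commutator. For $a=2,3$,
\begin{equation}\label{fsum}
\mu_1^{S^a}(\bk)=-\sum_\bd J_\bd(1-\cos\bk\cdot\bd)\av{\vec S_0\cdot\vec S_\bd-S^a_0S^a_\bd}+\tfrac12Bm_L .
\end{equation}
Since $\sum_\bd J_\bd(1-\cos\bk\cdot\bd)\le4$, at $B=0$ rotational invariance gives $\mu_1^{S^a}\le\frac83\sigma^2$.

\section{$J_1$--$J_2$ model with arbitrary spin}

In this section we prove that, {\it for every $S$ and every $0\le\eta\le\frac12$,}
\begin{equation}\label{stiff}
(1-2\eta)m^2+\frac{\eta^2m^3}{130\,\sigma^2}\;\le\;\rho\;\le\;(1-2\eta)m^2+(1+2\eta)(\sigma^2-m^2).
\end{equation}

We begin with the upper bound. The current-current contribution to $\rho_L$ is nonpositive, so
\[
\rho_L\le-\sum_\bd J_\bd\,\delta_x^2\av{S^1_0S^1_\bd+S^2_0S^2_\bd}.
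\]
The variances of the three components of a spin add up to $\sigma^2-m_L^2$. Each average above therefore differs from $\epsilon_\bd m_L^2$ by at most this amount, and the bound follows.

For the lower bound we work at finite $\beta$ and let $\beta\to\infty$ at the end. The twist rotates the spin index of every letter. Thus, up to the sign of $\theta$, it amounts to inserting at each cut the unitary $e^{\theta W}$ with $W=\sum\int ds\,(b_1^\dagger b_2-b_2^\dagger b_1)$. The sum runs over all triplets of channels, and only the spin index is displayed. By (\ref{holder}), $Z'(0)=0$, and hence $\cQ(W,W)=-\partial_\theta^2\ln Z$ at $\theta=0$.

We test $W$ against families $D_x=P_x-P_x^\dagger$ for which $\Phi(D)$ vanishes identically. For these, (\ref{Q}) reduces to
\begin{equation}\label{test}
\cQ(D,D)=\sum_x\re\av{\Phi_x([P_x,P_x^\dagger])},\qquad
\cQ(W,D)=-\tfrac12\sum_x\re\av{\Phi_x(P'_x+P_x'^\dagger)},
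\end{equation}
where $P'_x=[P_x,W]$. Two such families $D^{(1)},D^{(2)}$ built from disjoint channels are $\cQ$-orthogonal. Positivity of $\cQ$ then gives
\begin{equation}\label{bessel}
\cQ(W,W)\ge\sum_{j=1,2}\frac{\cQ(W,D^{(j)})^2}{\cQ(D^{(j)},D^{(j)})}.
\end{equation}

The first family has $P_x=-i\sum_y\epsilon_{x,y}\int ds\,b_{(y,2)'}(s)$. It inserts $\sqrt{1-2\eta}\sum_y\epsilon_{x,y}\int ds\,(S^2_{x,y}+S^2_{x+1,y})$, which cancels in the sum over $x$. From (\ref{test}), $\cQ(D,D)=\beta N$ and $|\cQ(W,D)|=\sqrt{1-2\eta}\,\beta Nm_L$. This contributes $(1-2\eta)m_L^2$ to $\rho_L$.

For the second family we need an estimate at Matsubara frequencies $\omega\ne0$. For Hermitian $O,O'$, let $\Gamma_{OO'}(\omega)=\int_0^\beta ds\,e^{i\omega s}\av{O(s)O'}$ and $d_O=\av{[O,[H,O]]}$. In terms of the Gibbs weights $p_n$,
\[
\Gamma_{OO'}(\omega)=\sum_{n,l}O_{nl}O'_{ln}\frac{p_n-p_l}{E_l-E_n-i\omega},\qquad
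d_O=\sum_{n,l}|O_{nl}|^2(p_n-p_l)(E_l-E_n).
\]
Since $|(u-i\omega)^{-1}-i/\omega|\le|u|/\omega^2$ for real $u$, the Schwarz inequality gives
\begin{equation}\label{lehm}
\Big|\Gamma_{OO'}(\omega)-\frac i\omega\av{[O,O']}\Big|\le\frac{\sqrt{d_Od_{O'}}}{\omega^2}.
\end{equation}
For $O=X^a_\br$, the bond inside the pair commutes with $O$. The other bonds touching the pair have total coupling at most 10, and each contributes at most $J_\bd\sigma^2$ to $d_O$. Hence $d_O\le d\equiv10\sigma^2+2BS$.

Now let $b_{\alpha,\omega}=\beta^{-1/2}\int ds\,e^{i\omega s}b_\alpha(s)$, and take
\begin{equation}
P_x=\sum_y\epsilon_{x,y}\sum_{\omega_0\le|\omega|\le\Omega}\frac1\omega\;b_{(y-1,3),\omega}\,b_{(y,1),-\omega}.
\end{equation}
Define $O^a_\omega(x,y)=\beta^{-1}\iint ds\,ds'\,e^{i\omega(s-s')}X^3_{x,y-1}(s)X^a_{x,y}(s')$. By (\ref{rule}), each pair of annihilators inserts $-\eta O^1_\omega(x+1,y)$, and its adjoint inserts $-\eta O^1_{-\omega}(x,y)$. Because $1/\omega$ is odd,
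\[
\Phi_x(D_x)=-\eta\sum_{y,\omega}\frac{\epsilon_{x,y}}\omega\big[O^1_\omega(x+1,y)+O^1_\omega(x,y)\big],
\]
which again cancels in the sum over $x$. Commuting $P_x$ with $W$ replaces the channel $(y,1)$ by $(y,2)$, so
\[
\Phi_x(P'_x+P_x'^\dagger)=-\eta\sum_{y,\omega}\frac{\epsilon_{x,y}}\omega\big[O^2_\omega(x+1,y)-O^2_\omega(x,y)\big].
\]
Here the quantum nature of the spins enters, through $[X^3_{x,y-1},X^2_{x,y}]=-iS^1_{x,y}$. By (\ref{lehm}), $\av{O^2_\omega(x,y)}$ differs from $\epsilon_{x,y}m_L/\omega$ by at most $d/\omega^2$.

Each mode occurs only once in $P_x$. Hence $[P_x,P_x^\dagger]$ is the sum over $y$ and $\omega$ of $\omega^{-2}$ times one plus two number operators. A number operator inserts $-\eta\Gamma$ for two pair spins on different columns. These commute, so by (\ref{lehm}) its average is at most $\eta d/\omega^2$ in modulus. Altogether,
\begin{equation}
|\cQ(W,D)|\ge\eta N\sum_\omega\Big(\frac{m_L}{\omega^2}-\frac d{|\omega|^3}\Big),\qquad
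\cQ(D,D)\le N\sum_\omega\Big(\frac1{\omega^2}+\frac{2\eta d}{\omega^4}\Big).
\end{equation}
We may assume that the ground-state value of $m_L$ is positive. Choose $\omega_0=d/m_L$ with this value, and let $\beta\to\infty$ and then $\Omega\to\infty$. Divided by $\beta N$, the two right-hand sides tend to
\[
\frac{\eta m_L^2}{2\pi d}\qquad\text{and}\qquad\frac{m_L}{\pi d}\Big(1+\frac{2\eta m_L^2}{3d}\Big)\le\frac{31}{30}\,\frac{m_L}{\pi d}.
\]
Since $4\pi\cdot31/30<13$, Eq.~(\ref{bessel}) yields
\begin{equation}
\rho_L(B)\ge(1-2\eta)m_L^2+\frac{\eta^2m_L^3}{13(10\sigma^2+2BS)} .
\end{equation}
Taking $L\to\infty$ and then $B\to0$ completes the proof of (\ref{stiff}).

The first term in (\ref{stiff}) has the classical form and uses only ordinary Gaussian domination. The second is generated by fluctuations and survives at $\eta=\frac12$. For $S=\frac12$ and $\eta=0$, the computer-assisted bound $m_0^2/3\ge7.63\times10^{-4}$ of \cite{boot} implies $\rho>2.2\times10^{-3}$.

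\section{$J_1$--$J_2$ model with large spin}

We now prove that, {\it uniformly in $0\le\eta\le\frac12$,}
\begin{equation}\label{order}
m_0^2\ge\tfrac18\sigma^2\quad\text{for }S\ge100,\qquad\qquad \sigma^2-m_0^2=O(S\ln^2S)\quad\text{as }S\to\infty .
\end{equation}
Set $B=0$, and write $\mu_n^S$ for the moments of $S^3$. The sum rule reads
\begin{equation}\label{sumrule}
\sigma^2-\av{\vec M\cdot\vec M}=\frac3N\sum_{\bk\ne(\pi,\pi)}\mu_0^S(\bk).
\end{equation}
We put ${\bf q}=\bk-(\pi,\pi)\in[-\pi,\pi]^2$, so that $s_x=|\sin(q_x/2)|$.

The range $\eta\le0.45$ is covered by the standard argument. Equations (\ref{IR}) and (\ref{fsum}), with the symmetry $x\leftrightarrow y$, give $\mu_0^S\le\sqrt{10/3}\,\sigma/\max(s_x,s_y)$. Since $s_x\ge|q_x|/\pi$, the zone average of $1/\max(s_x,s_y)$ is at most 2. Thus $\sigma^2-m_0^2\le11\sigma$, which implies (\ref{order}).

Suppose from now on that $0.45\le\eta\le\frac12$. The bracket in (\ref{IR}) is at least $7.6\,s_x^2s_y^2$, so
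\begin{equation}\label{bulk}
\mu_0^S\le0.419\,\sigma/(s_xs_y).
\end{equation}
This is not integrable near the lines $q_x=0$ and $q_y=0$. There we replace the spin by a dressed operator. For a site $\br=(x,y)$, abbreviate $X=X^1_{x,y-1}$ and $Y=X^2_{x,y}$, so that $[X,Y]=iS^3_\br$. Define
\begin{equation}
F_\br=-i(X_+Y_--Y_+X_-),\qquad O_\pm=\frac1\tau\int_0^\tau ds\,O(\pm s).
\end{equation}
Since $O_+^\dagger=O_-$, the operator $F_\br$ is Hermitian. We claim that, {\it for every $S$ and $0<\tau\le10^{-3}S^{-2}$,}
\begin{equation}\label{new}
\|F_\br-S^3_\br\|\le100\,S^3\tau,\qquad\qquad\mu_{-1}^F(\bk)\le\frac5{2\tau s_x^2}.
\end{equation}
Unlike (\ref{IR}), the second bound has no singularity at $s_y=0$.

We first derive two locality estimates. The commutator of $H$ with a spin component is a combination of quadratic monomials in the spins, with absolute coefficients summing to $2(4+4\eta)\le12$. By the Leibniz rule, the $n$-fold commutator consists of monomials of degree $n+1$ with total weight at most $12^nn!$. So $S^a_\br(s)$ is a sum over $n$ of such monomials, each of norm at most $S^{n+1}$, with total weight at most $(12|s|)^n$.

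Put $\gamma=12S\tau\le1/25$. The average of $(1-12Ss)^{-1}$ over $s\in[0,\tau]$ is $-\gamma^{-1}\ln(1-\gamma)\le(1-\gamma)^{-1/2}$. The terms of $F_\br$ of order zero in the times give $S^3_\br$, and the rest obey
\[
\|F_\br-S^3_\br\|\le8S^2\big[(1-\gamma)^{-1}-1\big]\le100\,S^3\tau .
\]
This is the first part of (\ref{new}).

Next, the commutator of two monomials of degrees $n+1$ and $n'+1$ splits into $(n+1)(n'+1)$ terms of norm at most $S^{n+n'+1}$. Each term is nonzero for at most one relative translation of the monomials. Therefore, for $|s|,|s'|\le\tau$,
\[
\sum_{\br'}\big\|[S^a_\br(s),S^{a'}_{\br'}(s')]\big\|\le S(1-\gamma)^{-4}.
\]
The product $F_\br F_{\br'}$ is a time average of four terms, each with four pair spins of norm at most $2S/(1-\gamma)$. The two factors belonging to $F_\br$ are already time ordered, and so are those of $F_{\br'}$. Ordering all four requires at most three transpositions, each between a factor of $F_\br$ and a factor of $F_{\br'}$. Hence
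\begin{equation}\label{overlap}
\sum_{\br'}\big\|{\rm T}[F_\br F_{\br'}]-F_\br F_{\br'}\big\|\le4\cdot3\cdot\frac{4S}{(1-\gamma)^4}\cdot\frac{4S^2}{(1-\gamma)^2}\le250\,S^3 .
\end{equation}
By translation invariance the same bound holds for the sum over $\br$.

We can now apply (\ref{dom}). Take $\beta=2\tau n$ and divide $[0,\beta]$ into $n$ blocks of length $2\tau$. Let $b_{\alpha,j\pm}$ be $\tau^{-1/2}$ times the integral of $b_\alpha(s)$ over the later ($+$) or earlier ($-$) half of block $j$. For real $g$, set
\begin{equation}
P_x=\frac i{\tau\eta}\sum_{y,j}g_{x,y}\big[b_{(y-1,1),j+}\,b_{(y,2),j-}-b_{(y,2),j+}\,b_{(y-1,1),j-}\big].
\end{equation}
By (\ref{rule}), in each block $P_x$ inserts $\sum_yg_{x,y}F_{x+1,y}$ and $P_x^\dagger$ inserts $-\sum_yg_{x,y}F_{x,y}$. So $\Phi(A)$ is the sum of $F_f=\sum_\br f_\br F_\br$ translated to the centers of the $n$ blocks, with $f=(1+T_x)g$.

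Again each mode occurs only once in $P_x$. For given $y$ and $j$, the commutator $[P_x,P_x^\dagger]$ contains $g_{x,y}^2(\tau\eta)^{-2}$ times two plus four number operators. The average of each number operator is at most $4\tau\eta S^2$ in modulus, by H\"older's inequality. Dividing (\ref{dom}) by $n$, we obtain
\begin{equation}
\re\av{{\rm T}[F_fF_f]}+\sum_{j=1}^{n-1}\av{F_f(2\tau j)F_f}\le\frac{2+16\tau\eta S^2}{(\tau\eta)^2}\,\|g\|^2 .
\end{equation}
By (\ref{overlap}), the first term is at least $\av{F_f^2}-250S^3\|f\|^2$, and $\|f\|^2\le4\|g\|^2$. The terms in the sum are nonnegative and symmetric under $j\to n-j$. We keep a fixed number of them at each end, let $\beta\to\infty$, and then let that number grow. Using $\sum_{j\in\mathbb Z}e^{-2|j|u}=\coth u\ge1/u$, we find
\begin{equation}
\av{F_fG^{-1}F_f}\le\Big[\frac2{\tau\eta^2}+\frac{16S^2}\eta+1000\,\tau S^3\Big]\|g\|^2\le\frac{10}\tau\,\|g\|^2 .
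\end{equation}
For a plane wave $f$ with $s_x\ne0$ one can choose $g$ with $\|g\|^2=\|f\|^2/(4s_x^2)$. This proves the second part of (\ref{new}).

To transfer this bound to the true spin, split one factor in $\mu_0^S$ as $S^3=F+(S^3-F)$. The Schwarz inequality gives
\[
\mu_0^S\le(\mu_1^S\mu_{-1}^F)^{1/2}+\tfrac12\mu_0^S+\tfrac12\mu_0^{S-F},
\]
and hence
\begin{equation}\label{strip}
\mu_0^S\le2\sqrt{\frac{20}{3\tau}}\;\frac\sigma{s_x}+\mu_0^{S-F},\qquad\qquad\frac1N\sum_\bk\mu_0^{S-F}\le10^4S^6\tau^2 .
\end{equation}
The error made in dressing the spin is thus controlled by its own sum rule, and it is not amplified at small ${\bf q}$.

Fix $0<q_0<1$ and let $\ell=\ln(4/q_0)$. In (\ref{sumrule}) we use (\ref{bulk}) where $|q_x|,|q_y|>q_0$, and (\ref{strip}) in the region ${\cal R}=\{|q_y|\le\min(q_0,|q_x|)\}$. The rest of the zone is the image of ${\cal R}$ under $x\leftrightarrow y$. In these regions the explicit bounds have only a $1/|{\bf q}|$ singularity, so their Riemann sums converge. From $\int_q^\pi dq'/\sin(q'/2)=2\ln\cot(q/4)\le2\ln(4/q)$ we get
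\[
\int_{|q_x|,|q_y|>q_0}\frac{d^2q}{(2\pi)^2}\frac1{s_xs_y}\le\frac{4\ell^2}{\pi^2},\qquad\qquad
\int_{\cal R}\frac{d^2q}{(2\pi)^2}\frac1{s_x}\le\frac{2q_0(1+\ell)}{\pi^2}.
\]
Collecting the terms,
\begin{equation}\label{final}
\sigma^2-m_0^2\le0.51\,\sigma\ell^2+6.3\,\sigma\tau^{-1/2}q_0(1+\ell)+6\times10^4S^6\tau^2 .
\end{equation}
For $S\ge100$, take $\tau=10^{-3}S^{-2}$ and $q_0=10^{-4}$, so that $\ell<10.6$. The three terms are at most $0.574\sigma^2$, $0.232\sigma^2$ and $0.06\sigma^2$, and their sum is less than $\frac78\sigma^2$. Taking instead $\tau=10^{-3}S^{-3}$ and $q_0=S^{-2}$ makes the right side $O(S\ln^2S)$. This proves (\ref{order}).

Finally, consider the point $\eta=\frac12$. {\it There are constants $c,C>0$ such that, for all sufficiently large $S$,}
\begin{equation}\label{half}
c\ln^2S\le S-m\le C\ln^2S,\qquad\qquad cS\le\rho\le CS\ln^2S .
\end{equation}
All these inequalities except the first follow from (\ref{stiff}), (\ref{order}) and $m\ge m_0$. For the first we use the uncertainty relation, as in \cite{PS}. Below, $c$ and $C$ may change from line to line.

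Let $0<B\le1$ and let $L$ be large, so that $\Delta=\sigma^2-m_L^2\le CS\ln^2S$. The averages in (\ref{fsum}) differ from $\epsilon_\bd m_L^2$ by at most $\Delta$. Thus
\[
\mu_1^{S^2}(\bk)\le m_L^2(1-\cos k_x)(1-\cos k_y)+C\Delta|\bk|^2+S .
\]
For $\bk\in[S^{-1/4},1]^2$ the right side is at most $CS^2k_x^2k_y^2$, while (\ref{IR}) gives $\mu_{-1}^{S^2}\le C$. Therefore $\mu_0^{S^2}(\bk)\le CSk_xk_y$ in this square. On the other hand, $[S^2_\br,S^3_\br]=iS^1_\br$ implies
\[
\mu_0^{S^2}(\bk)\;\mu_0^{S^3}\big(\bk+(\pi,\pi)\big)\ge m_L^2/4 .
\]
It follows that $\mu_0^{S^3}(\bk+(\pi,\pi))\ge cS/(k_xk_y)$. Summing over the square gives $\Delta\ge\av{(S^3_\br)^2}\ge cS\ln^2S$. Since $\Delta=(S-m_L)(S+m_L)+S$, this is the remaining inequality in (\ref{half}).

\section{Conclusions}

For $S\ge100$, the $J_1$--$J_2$ model has N\'eel order and a positive stiffness throughout $0\le\eta\le\frac12$. The large-$S$ spin liquid suggested by harmonic spin waves is therefore absent at the classical transition point and on its N\'eel side. At $\eta=\frac12$, the divergent harmonic correction to the moment is replaced by a finite one of order $\ln^2S$, and the stiffness is of order $S$ up to logarithms. For every spin and $\eta\le\frac12$, the stiffness cannot vanish while the moment is nonzero.

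On the methodological side, the unitaries in the transfer-operator inequality need not be the usual shifts. Those that create pairs of letters control commutators of the couplings across a cut, and so detect a rigidity that the classical energy lacks.

These results establish for large spin the fluctuation-induced stiffness at $\eta=\frac12$ that was found approximately in \cite{MTC} for $S=\frac12$. They do not decide whether the $S=\frac12$ model itself is ordered there, although the threshold $S\ge100$ has not been optimized. The range $\eta>\frac12$ and the triangular lattice, also treated in \cite{MTC}, lack the positivity behind (\ref{holder}) and remain outside this approach.

\end{document}
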